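\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[2]{\xrightarrow{\;#1,\;\,#2\;}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}{Corollary}

\begin{document}
\title[Bound States and Absolutely Continuous Spectrum]{Bound States and Absolutely
Continuous Spectrum in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multidimensional $L^1$ condition, $\int |V(x)|\,|x|^{1-d}\,dx<\infty$,
does not guarantee any absolutely continuous spectrum for $-\Delta+V$ when $d\ge2$. Among
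the nonpositive continuous potentials that obey it and vanish at infinity, a generic one
gives purely singular continuous spectrum on $(0,\infty)$.

This requires infinitely many bound states: if there are only finitely many, the same
condition yields absolutely continuous spectrum of infinite multiplicity. We also prove
that the wave operators exist whenever $V$ is bounded and both $-\Delta\pm V$ have finitely
many bound states.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Damanik, Killip, and Simon \cite{dks}, which builds on
\cite{dk}: if the two operators $-d^2/dx^2\pm V$ on the line have finitely many bound
states, then their spectrum in $[0,\infty)$ is purely absolutely continuous. We ask how
much the bound states have to say about the positive spectrum in higher dimensions.

Throughout, $V$ is a bounded real function on $\R^d$ and
$$
H_V=-\Delta+V
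$$
acts in $L^2(\R^d)$. We say that $H_V$ has finitely many bound states if its spectral
projection for $(-\infty,0)$ has finite rank.

In one dimension, decay alone preserves the absolutely continuous spectrum, however many
bound states there are. This is classical for $V\in L^1$ and is due to Deift and Killip
\cite{deki} for $V\in L^2$. Simon \cite{s21} conjectured that
$\int V^2|x|^{1-d}\,dx<\infty$ would suffice in $\R^d$. Becker and Yang \cite{by} have
recently disproved this conjecture by means of lenses. That leaves the more basic $L^1$
version of the problem: is there absolutely continuous spectrum, and do the wave operators
exist, if
\begin{equation}\label{E:L1}
\int_{\R^d}\frac{|V(x)|}{|x|^{d-1}}\,dx
=\int_{S^{d-1}}\int_0^\infty|V(r\omega)|\,dr\,d\omega<\infty\,?
\end{equation}
See the surveys \cite{dsurv,dkis} for this circle of questions. Under additional
restrictions on the negative part of $V$, absolutely continuous spectrum was obtained by
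Laptev, Naboko, and Safronov \cite{lns} and by Safronov \cite{saf2}.

One might well expect a positive answer. Under \eqref{E:L1} the potential is integrable
along almost every ray. Moreover, an ordinary lens shifts the phase by an amount of order
one on a fixed share of the rays, so it contributes a fixed amount to \eqref{E:L1}, and only
finitely many such lenses can be used. Nevertheless, the answer is negative.

Let $X$ be the set of continuous $V\le0$ that vanish at infinity and obey \eqref{E:L1}. It
is complete in the metric given by
$$
\|V\|_X=\|V\|_\infty+\int|V(x)|\,|x|^{1-d}\,dx .
$$

\begin{theorem}\label{T:main}
Let $d\ge2$. For all $V$ in a dense $G_\delta$ subset of $X$, the operator $H_V$ has no
absolutely continuous spectrum, and its spectrum in $(0,\infty)$ is purely singular
continuous.
\end{theorem}

\noindent\textit{Remark.} For these potentials $\sigma_{\rm ess}(H_V)=[0,\infty)$, and the
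wave operators do not exist. Being bounded, they obey $\int|V|^p|x|^{1-d}\,dx<\infty$ for
every $p\ge1$; the case $p=2$ is Simon's hypothesis.

\medskip

Our second result shows that the bound states are indispensable for this phenomenon.

\begin{theorem}\label{T:one}
Let $d\ge1$. If $H_V$ has finitely many bound states and the positive part of $V$ obeys
\eqref{E:L1}, then the restriction of $H_V$ to some reducing subspace is unitarily
equivalent to $H_0$. In particular, for $d\ge2$ the absolutely continuous spectrum of $H_V$
has infinite multiplicity at almost every positive energy.
\end{theorem}

Since a nonnegative potential creates no bound states, the two theorems combine to give

\begin{coro}
For every $d\ge2$ there is a continuous $V\ge0$ that vanishes at infinity and obeys
\eqref{E:L1}, such that $H_V$ has absolutely continuous spectrum of infinite multiplicity on
$[0,\infty)$, while $H_{-V}$ has no absolutely continuous spectrum.
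\end{coro}

We now return to the hypothesis of \cite{dks}, which involves both signs of the potential
and no assumption of decay. Safronov \cite{saf1} deduced the presence of absolutely
continuous spectrum from a hypothesis of this kind in higher dimensions. We show that it
yields scattering.

\begin{theorem}\label{T:two}
Let $d\ge1$. If $H_V$ and $H_{-V}$ both have finitely many bound states, then
$e^{itH_V}e^{-itH_0}$ has strong limits as $t\to\pm\infty$.
\end{theorem}

\noindent\textit{Remark.} Theorems~\ref{T:one} and \ref{T:two} make no assertion about
singular spectrum. What they add to \cite{lns,saf1,saf2} is the unitary equivalence and the
wave operators. In Theorem~\ref{T:one} the equivalence comes from the wave equation, and we
do not claim that the Schr\"odinger wave operators exist in that generality.

\medskip

To prove Theorem~\ref{T:main}, we focus the outgoing wave onto a thin set and reflect it
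there. Focusing is also the idea behind \cite{by}. The use of distant barriers goes back to
Simon and Spencer \cite{ss}, and the Baire category argument to Simon \cite{swon}. The new
point is that focusing can be done with an arbitrarily small contribution to \eqref{E:L1},
for a whole interval of energies at once. This rests on two facts. First, an attractive
potential can change a wave at will on a set $E$, separately at each energy and with error
$\alpha$, at an $L^1$ cost of order $|E|\log(1/\alpha)$. Second, in a narrow window of
energies, a change on $E$ can be replaced by two successive changes on a set of measure
$\frac38|E|$. We obtain this from the fractional Talbot effect \cite{bk} and iterate it.
Adiabatic passage, the simultaneous control of a family of systems \cite{lk}, and the
transport of mass by large phases \cite{bp} are borrowed from quantum control.

For Theorems~\ref{T:one} and \ref{T:two} we factor the operator through a positive solution,
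as in \cite{dk,saf1}, and use the classical bound on the energy flux through light cones.
Wave operators for related Dirac and wave equations were constructed by Denisov
\cite{d1,d2}.

Section~\ref{S:2} solves the focusing problem for a model equation on the circle.
Section~\ref{S:3} transfers the solution to $\R^d$ and proves Theorem~\ref{T:main}.
Section~\ref{S:4}, which is independent of these, contains the proofs of
Theorems~\ref{T:one} and \ref{T:two}.

\section{Focusing at Small Cost}\label{S:2}

Fix an interval $B=[\beta_0,2\beta_0]$ with $\beta_0>0$; constants in this section may
depend on it. We give $\T=\R/2\pi\Z$ normalized Lebesgue measure and write $\|\cdot\|$ for
the norm in $L^2(\T)$. A \emph{state} is a measurable map from $B$ to $L^2(\T)$, so the norm
of a state is a function of $\beta\in B$.

A \emph{control} of \emph{duration} $T$ is a bounded measurable function $U\le0$ on
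$[0,T]\times\T$. It does not depend on $\beta$. Its \emph{cost} is its $L^1$ norm. We
consider the equation
\begin{equation}\label{E:model}
L_U\phi:=i\phi_t+\beta(\phi_{yy}-U\phi)=0
\end{equation}
and denote its unitary propagator from time $0$ to time $T$ by $\cP_U$. The free propagator
is $P(t)=e^{i\beta t\partial_y^2}$.

Given states $\phi,\psi$, a number $c\ge0$, and a function $\alpha=\alpha(\beta)\ge0$, we
write
$$
\phi\st{c}{\alpha}\psi
$$
if, for every $\eps>0$, there is a control of duration at most $\eps$ and cost at most
$c+\eps$ such that $\|\cP_U\phi-\psi\|\le\alpha+\eps$ outside a set of $\beta$ of measure at
most $\eps$. The goal of this section is

\begin{prop}\label{P:focus}
For every $\eps>0$ there is a real $\chi\in C^\infty(\T)$ with $\|\chi\|=1$, supported in an
arc of measure at most $\eps$, such that $1\st{\eps}{\eps}\chi$.
\end{prop}

We begin with some elementary observations. Duhamel's formula gives
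\begin{equation}\label{E:duh}
\|\cP_U\Phi(0)-\Phi(T)\|\le\int_0^T\|L_U\Phi(t)\|\,dt .
\end{equation}
It also shows that the propagators converge strongly when the controls converge boundedly
almost everywhere. We may therefore take controls to be smooth and compactly supported in
$(0,T)\times\T$ whenever we wish. Costs and errors add when controls are applied in
succession, and the relation above is preserved when $\psi$ converges in measure on $B$. The
reversed control $U(T-t,y)$ takes $\overline{\cP_U\phi}$ to $\bar\phi$. Finally, for a
positive integer $N$, the control $N^2U(N^2t,Ny)$ has the same cost as $U$ and takes $1$ to
$(\cP_U1)(N\,\cdot)$. Thus durations can be ignored when proving that
$1\st{c}{\alpha}e^{i\varphi(\beta)}$.

\begin{lemma}\label{L:scale}
Let the arcs $I_1,\dots,I_p$ partition $\T$, let $U_1,\dots,U_p$ be smooth controls of
duration $T$, and set $U^N(t,y)=N^2U_j(N^2t,Ny)$ for $y\in I_j$. As $N\to\infty$, the cost of
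$U^N$ tends to $\sum|I_j|\,\|U_j\|_{L^1}$. Moreover, for each $\beta$, $F\in L^2(\T)$, and
$g\in C^\infty(\T)$,
$$
\Bigl\|\cP_{U^N}\bigl[F\,g(N\,\cdot)\bigr]-\sum_j1_{I_j}F\,(\cP_{U_j}g)(N\,\cdot)\Bigr\|\to0 .
$$
\end{lemma}

\begin{proof}
The first claim is clear. Let $u_j$ solve $L_{U_j}u_j=0$ with $u_j(0)=g$. These functions are
smooth and bounded, so by density we may assume that $F$ is smooth and vanishes near the
endpoints of the arcs. Then $\Phi=\sum1_{I_j}F\,u_j(N^2t,Ny)$ obeys $\|L_{U^N}\Phi\|=O(N)$.
The duration is $TN^{-2}$, so \eqref{E:duh} gives the result.
\end{proof}

Take $g=1$, and note that durations can be made equal by starting with the zero control. We
obtain the following consequence. Suppose that $E$ is a finite union of disjoint arcs $I_j$
and that $1\st{c}{\alpha}e^{i\varphi_j(\beta)}$ for each $j$. If $m=e^{i\varphi_j}$ on $I_j$
and $m=1$ off $E$, then
\begin{equation}\label{E:mask}
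F\st{c|E|}{\alpha\|1_EF\|}mF\qquad\text{for every state }F.
\end{equation}

The next lemma produces arbitrary phases, for the moment with no bound on the cost.

\begin{lemma}\label{L:phase}
For each real $\varphi\in C(B)$ and each $\alpha>0$ there is $c<\infty$ such that
$1\st{c}{\alpha}e^{i\varphi(\beta)-is\beta}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Write $e_j=e^{ijy}$. We use controls $U=2\lambda\cos(y-z)-1$, where $\lambda\in[0,\frac12]$
and $z$ depend on $t$. In the variable $y-z$, the Hamiltonian is $h(b,\lambda)-\beta$, where
$b=\dot z$ and
$$
h(b,\lambda)e_j=(\beta j^2-bj)e_j+\beta\lambda(e_{j+1}+e_{j-1}).
$$
These operators have a common domain and compact resolvents. For $\lambda>0$ their
eigenvalues are simple, by constancy of the Wronskian.

Put $b_*=2.9\beta_0$, so that $\beta<b_*<3\beta$ on $B$. The lowest eigenvalues of $h(0,0)$
and $h(b_*,0)$ are simple, with eigenvectors $e_0$ and $e_1$, respectively. Join these two
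parameter values by a smooth path on whose interior $\lambda>0$. By compactness, the lowest
eigenvalue is isolated uniformly along the path and in $\beta$. If we traverse the path
slowly, the adiabatic theorem \cite{kato,teu} shows that $e_0$ is taken to
$e^{i\theta_1(\beta)}e_1$ with error at most $\alpha/3$, for some continuous $\theta_1$. In
the same way $e_1$ can be taken to $e^{i\theta_2(\beta)}e_0$. In between, free evolution for
time $s$ multiplies $e_1$ by $e^{-is\beta}$ at no cost. It remains to show that $e_1$ can be
multiplied by any continuous phase, with arbitrarily small error.

Call a number $b$ admissible if $b\notin\{0\}\cup B\cup3B\cup4B$. In that case, the diagonal
entries of $h$ with $j=-1,0,2,3$ differ from the one with $j=1$, for all $\beta\in B$. Second
order perturbation theory then gives $v=e_1+O(\lambda)$ in the span of $e_{-1},\dots,e_3$
with
$$
h(b,\lambda)v=(\beta-b+\beta^2\lambda^2f_b)v+O(\lambda^3),\qquad
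f_b(\beta)=\frac1{\beta-b}-\frac1{3\beta-b}.
$$
Keep $b$ and $\lambda$ fixed for a time $a\lambda^{-2}$, where $a\ge0$, and return to the
variable $y$. The effect is to multiply $e_1$ by $\exp(-ia\beta^2f_b)$, with error
$O(\lambda)$ uniformly on $B$. So it suffices to show that the closed convex cone
$\mathcal C$ generated by the admissible $f_b$ contains all real continuous functions on $B$.

We have $bf_b=q_b-q_{b/3}$ with $q_b=b/(\beta-b)$. Uniformly on $B$, $q_b\to0$ as $b\to0$ and
$q_b\to-1$ as $|b|\to\infty$. All the numbers $3^nb_*$, $n\in\Z$, are admissible, and so is
every $b<0$. For such $b$, telescoping gives
$$
\sum_{n\in\Z}3^nb_*f_{3^nb_*}=-1,\qquad
\sum_{n\le0}3^n|b|f_{3^nb}=-q_b,\qquad
\sum_{n\ge1}3^n|b|f_{3^nb}=1+q_b .
$$
Hence $\pm q_b\in\mathcal C$ for all $b<0$. These functions have dense span, because a
measure on $B$ that annihilates them has vanishing Cauchy transform.
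\end{proof}

We will need a supply of approximate solutions. If $\rho$ and $S$ are real and
$\rho_t+2S_y\rho_y+S_{yy}\rho=0$, then
\begin{equation}\label{E:mad}
L_U\bigl(\rho e^{iS/\beta}\bigr)
=\bigl[\beta(\rho_{yy}-U\rho)-\beta^{-1}(S_t+S_y^2)\rho\bigr]e^{iS/\beta}.
\end{equation}
For example, if $a(t)>0$ and $b(t)$ is affine, we may take
\begin{equation}\label{E:dil}
\rho=a^{-1/2}f\Bigl(\frac{y-b}{a}\Bigr),\qquad
S=\frac{\dot a}{4a}(y-b)^2+\frac{\dot b}{2}(y-b)+\frac{\dot b^2t}{4},
\end{equation}
and then $S_t+S_y^2=\ddot a(y-b)^2/(4a)$. Let $\sigma:\R\to[0,1]$ be a fixed smooth function
that vanishes near $(-\infty,0]$ and equals $1$ near $[1,\infty)$.

\begin{lemma}\label{L:unif}
For each $\alpha>0$ there is $c<\infty$ such that $1\st{c}{\alpha}e^{i\varphi(\beta)}$ for
every real measurable $\varphi$.
\end{lemma}

\begin{proof}
By approximation in measure, we may assume that $\varphi$ is continuous. We will squeeze the
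wave into a very short arc, apply Lemma~\ref{L:phase} there, and expand it again. For
$0<a\le1$, let $f_a$ be the positive multiple of $(1-y^2/a^2)_+^4$ with norm one.

Choose a smooth $\rho_1>0$ of norm one with $\|\rho_1-f_1\|\le\alpha$, and define $\rho>0$ by
$\rho^2=1+\sigma(t/T)(\rho_1^2-1)$. Since $\int\rho^2$ is constant, the equation
$(\rho^2)_t+2(\rho^2S_y)_y=0$ has a unique periodic solution $S$ of mean zero. It vanishes at
$t=0$ and $t=T$, and $S_t+S_y^2=O(T^{-2})$. Put $U=\rho_{yy}/\rho-\mu$, with a constant
$\mu\ge0$ large enough that $U\le0$. By \eqref{E:duh} and \eqref{E:mad}, this control takes $1$
to $e^{i\beta\mu T}f_1$ with error at most $2\alpha$, once $T$ is large.

Next let $a=1-\frac12\sigma(t/T)$, $b=0$, and $\rho=f_a$, with $S$ as in \eqref{E:dil}. Where
$|y|<a(1-T^{-1})$ we have $|\rho_{yy}/\rho|\le CT^2=:\mu$, and elsewhere
$\rho_{yy}=O(T^{-2})$. Therefore the control
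$$
U=\frac{\rho_{yy}}{\rho}\,1_{\{|y|<a(1-T^{-1})\}}-\mu1_{\{|y|<1\}}
$$
takes $f_1$ to $e^{i\beta\mu T}f_{1/2}$ with error $O(T^{-1})$ and cost $O(T^3)$. By
parabolic scaling of this approximate solution, $f_{2^{-j}}$ is taken to
$e^{i\beta\mu T}f_{2^{-j-1}}$ with error $O(T^{-1})$ and cost $O(2^{-j}T^3)$. Use
$T=T_0(j+1)^2$ at the $j$-th step, with $T_0$ large. Both the errors and the costs are then
summable. We conclude that for every $J$ there are $s_J\ge0$ and a control taking $1$ to
$e^{is_J\beta}f_{2^{-J}}$ with error at most $3\alpha$ and cost at most $c_0$, where $c_0$
depends only on $\alpha$. The reversed control takes $f_{2^{-J}}$ to $e^{is_J\beta}$ with the
same error.

Between these two controls, multiply by $e^{i\varphi-2is_J\beta}$ on the support of
$f_{2^{-J}}$. By Lemma~\ref{L:phase} and \eqref{E:mask}, this can be done with error $\alpha$
and cost at most $C(\varphi,\alpha)2^{-J}$. Taking $J$ large, we get
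$1\st{2c_0+1}{7\alpha}e^{i\varphi}$.
\end{proof}

Let $c(\alpha)$ be the least constant in Lemma~\ref{L:unif}. From now on, $E$ denotes a
nonempty finite union of arcs. A \emph{mask} on $E$ is a measurable unimodular function
$m(\beta,y)$ that equals $1$ for $y\notin E$. By approximating its phase with step functions
of $y$, we see that \eqref{E:mask} holds for every mask on $E$, with $c=c(\alpha)$.

\begin{lemma}\label{L:local}
Let $\phi,\psi$ be states of norm one and put $\nu=\|1_{\T\setminus E}(\phi-\psi)\|$. Then
$$
\phi\st{2c(\alpha)|E|}{2\alpha\|1_E\phi\|+2\sqrt\nu}\psi .
$$
\end{lemma}

\begin{proof}
Let $\psi'$ be the state of norm one that equals $\phi$ off $E$ and, on $E$, is a nonnegative
multiple of $\psi$ (of $1_E$, if $1_E\psi=0$). Then $\|\psi-\psi'\|^2\le\nu^2+2\nu\le4\nu$.
So we may assume that $\nu=0$. In view of \eqref{E:mask}, it is enough to find arbitrarily
small $\tau$ and masks $m_1,m_2$ on $E$ for which $\|m_2P(\tau)m_1\phi-\psi\|$ is arbitrarily
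small in measure.

Since $P(\tau)\to1$ strongly, we may discard the common part of $\phi$ and $\psi$ off $E$. By
absorbing phases into the masks, we may also suppose that $\phi,\psi\ge0$. Identify $\T$ with
$[0,2\pi)$ and consider pairs of the form
\begin{equation}\label{E:pair}
\phi=\sum_jf_j,\qquad\psi=\sum_jD_jf_j .
\end{equation}
Here $\{I_j\}$ and $\{I_j'\}$ are two finite families of disjoint open intervals in $E$,
$0\le f_j\in C_c^\infty(I_j)$, and $D_j$ is the isometry induced by the increasing affine map
of $I_j$ onto $I_j'$. Such pairs are dense among nonnegative pairs in $L^2(E)$ of equal norm.
Indeed, one approximates by step functions of equal norm, subdivides their steps into pieces
of matching $L^2$ mass, and smooths the pieces.

By approximation in measure, we may thus assume that $(\phi,\psi)$ takes finitely many values
as $\beta$ varies, each of the form \eqref{E:pair}. As masks may depend on $\beta$, each value
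can be treated separately, provided that all small $\tau$ work. For each $j$, use
\eqref{E:dil} with $f=f_j$ and with affine $a,b$ chosen so that $\rho(0)=f_j$ and
$\rho(\tau)=D_jf_j$. Call the phase $S_j$. With $U=0$, the right-hand side of \eqref{E:mad} is
bounded independently of $\tau$. Hence
$$
P(\tau)\bigl[e^{iS_j(0)/\beta}f_j\bigr]=e^{iS_j(\tau)/\beta}D_jf_j+O(\tau).
$$
It remains to take $m_1=e^{iS_j(0)/\beta}$ on $I_j$ and $m_2=e^{-iS_j(\tau)/\beta}$ on $I_j'$.
\end{proof}

This lemma allows us to improve the constant that appears in it.

\begin{lemma}\label{L:log}
For $0<\alpha\le\frac12$ we have $c(\alpha)\le C\log(1/\alpha)$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and $\eps>0$. Choose disjoint arcs $J_1,\dots,J_n$ so short that
$2c(2^{-n})\sum|J_j|\le1$, and put $E_j=\T\setminus(J_1\cup\dots\cup J_j)$, with $E_0=\T$. Let
$\phi_0=1$. Given $\phi_j$, take a state of norm one that equals $\phi_j$ off $E_j$ and
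vanishes on $E_{j+1}$. Use it as the target in Lemma~\ref{L:local}, with $E=E_j$ and
$\alpha=\frac14$. We obtain a control of cost at most $2c(\frac14)+1$ that takes $\phi_j$ to a
state $\phi_{j+1}$ with
$$
\|1_{E_{j+1}}\phi_{j+1}\|\le\tfrac12\|1_{E_j}\phi_j\|+\eps
$$
outside a set of $\beta$ of measure $\eps$. Thus $\|1_{E_n}\phi_n\|\le2^{-n}+2\eps$ outside a
set of measure $n\eps$.

Now apply Lemma~\ref{L:local} on $J_1\cup\dots\cup J_n$, with $\alpha=2^{-n}$, to pass from
$\phi_n$ to $e^{i\varphi}\bar\phi_n$. The reversal of the first $n$ controls takes the latter
state exactly to $e^{i\varphi}$. As $\eps$ is arbitrary, $c(C2^{-n/2})\le Cn$.
\end{proof}

Changing a wave on all of $\T$ in this way still has a cost of order one. The next lemma,
which concerns only the free equation, provides the gain. Supremum norms are taken over
$B\times\T$.

\begin{lemma}\label{L:talbot}
There are constants $\Gamma\ge2$ and $C_Q$, $Q=1,2,\dots$, with the following property. Let
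$B'\subset B$ be an interval of length $\delta$, and let $F$ be a bounded state that vanishes
off $B'\times E$. Given positive integers $m,Q$ and $\tau>0$, there are a finite union of arcs
$E'\subset E$, times $t_l\in[0,\tau]$, and states $g_l$ vanishing off $B'\times E'$,
$1\le l\le2^m$, such that
$$
|E'|\le\bigl(\tfrac38\bigr)^m|E|,\qquad\sum_l\|g_l\|_\infty\le\Gamma^m\|F\|_\infty ,
$$
and, outside a set of $\beta$ of measure at most $\tau$,
$$
\Bigl\|F-\sum_lP(-t_l)g_l\Bigr\|\le C_Q\,\delta^Q\,\Gamma^m\|F\|_\infty .
$$
\end{lemma}

\begin{proof}
Fix an arc $J$ of measure $0.35$ and a function $g\in C_c^\infty(J)$ whose three translates by
multiples of $2\pi/3$ have average identically $1$. Pick $\beta_1\in B'$, and set
$T=2\pi/(3\beta_1)$ and $w=e^{2\pi i/3}$. At $\beta=\beta_1$, the operator $P(-T)$ multiplies
$e^{ijy}$ by $w^{j^2}$. This factor is $1$ if $3$ divides $j$, and $w$ otherwise. Hence
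$P(-T)g=wg+1-w$ at $\beta=\beta_1$. For general $\beta$ it follows that
$$
P(-T)g=wg_\beta+1-w,\qquad g_\beta=e^{-i(\beta-\beta_1)T\partial_y^2}g .
$$
The functions $g$ and $g_\beta$ are bounded by $\sum|\hat g(j)|$. The Taylor polynomials of
$g_\beta$ in $\beta-\beta_1$ are supported in $J$, so
$\|1_{\T\setminus J}\,g_\beta\|\le\frac12C_Q\delta^Q$ on $B'$ for a suitable $C_Q$. By
Lemma~\ref{L:scale} with zero controls, and complex conjugation,
$$
(1-w)F=P(-TN^{-2})\bigl[F\,g(N\,\cdot)\bigr]-wF\,(1_Jg_\beta)(N\,\cdot)+r_N ,
$$
where $\limsup_N\|r_N\|\le\frac12C_Q\delta^Q\|F\|_\infty$ for each $\beta$. The two new states
are supported in $E\cap\{Ny\in J\}$, which has measure at most $\frac38|E|$ for large $N$.

This replaces $F$ by two states. Repeat the replacement $m$ times, using one large $N$ for all
states of a given generation. The sum of the supremum norms grows by at most the factor
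$\Gamma=2\sum|\hat g(j)|$ in each generation, and the total error is at most
$C_Q\delta^Q\|F\|_\infty\sum_{j<m}\Gamma^j$ outside an arbitrarily small set of $\beta$.
\end{proof}

The states $g_l$ can be much larger than $F$, whereas \eqref{E:model} conserves the norm. We
therefore work on one small piece of the wave at a time, and use the mass that has already
been focused as a reservoir.

\begin{proof}[Proof of Proposition~\ref{P:focus}.]
Let $n$ be large and $m=\lceil7\log n\rceil$, so that $(3/4)^m\le n^{-2}$. There is an integer
$p$, independent of $n$, with $2^m\le\Gamma^m\le n^p$. Put $\Lambda=n^{3p+5}$. Choose an arc
$I_0$ of measure $1/n$, an arc $I_*\subset I_0$ of measure $1/(n\Lambda)$, and a real
$\chi\in C_c^\infty(I_*)$ of norm one.

Divide $\T\setminus I_0$ into $n^{2p+4}$ equal arcs and $B$ into $n$ equal intervals. Let
$F_1,F_2,\dots$ be the indicator functions of the resulting rectangles. Apply
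Lemma~\ref{L:talbot} to each $F_i$, with $Q=3p+7$ and a small $\tau$, and add $i\tau$ to the
times obtained. Since $P(-i\tau)F_i\to F_i$ uniformly in $\beta$ as $\tau\to0$, these shifts
cause only an arbitrarily small error. List all the resulting triples $(t_l,g_l,E_l)$ of
times, states, and supporting sets, rectangle by rectangle and in order of time. There are at
most $\Lambda$ of them, and
\begin{equation}\label{E:width}
\sum_l|E_l|\le n\,2^m\bigl(\tfrac38\bigr)^m\le\frac1n .
\end{equation}

Define $G_0=1_{\T\setminus I_0}$ and $G_l=G_{l-1}-P(-t_l)g_l$. For large $n$ and then small
$\tau$, the following holds outside a set of $\beta$ of measure $O(\tau)$. Each time a rectangle
has been completed, $G_l$ is within $n^{-2}$ of the sum of the remaining $F_i$. While a
rectangle is being processed, $G_l$ moves by at most $\Gamma^mn^{-p-2}\le n^{-2}$. Thus
$$
\|G_l\|\le\sqrt{1-1/n}+2n^{-2}<1
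$$
for all $l$, and the last $G_l$ has norm at most $n^{-2}$. On the exceptional set of $\beta$,
redefine all $g_l$ to be zero. Then there is a unique $a_l(\beta)\in(0,2]$ for which
$\Psi_l=G_l+a_l\chi$ has norm one.

We use Lemma~\ref{L:local} repeatedly, with $\alpha=1/(n\Lambda)$. First we pass from $1$ to
$\Psi_0$; these states agree off $I_0$. Then we let the wave evolve freely, pausing at each
time $t_l$ to pass from $P(t_l)\Psi_{l-1}$ to $P(t_l)\Psi_l$. The difference of these two states
is $g_l+(a_{l-1}-a_l)P(t_l)\chi$, whose norm off $E_l\cup I_*$ is $O(\tau)$. By
Lemma~\ref{L:log} and \eqref{E:width}, the total cost is at most
$$
C\log(n\Lambda)\Bigl(|I_0|+\sum_l|E_l|+\Lambda|I_*|\Bigr)\le\frac{C'\log n}{n},
$$
and the total error is at most $2(\Lambda+1)\alpha+O(\sqrt\tau)$. Off the exceptional set, the
last state $P(t_l)\Psi_l$ is within $2n^{-2}+O(\tau)$ of $\chi$. The free evolution lasts for a
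time $O(\tau)$. Letting $\tau\to0$ with $n$ fixed, we get $1\st{C'n^{-1}\log n}{5/n}\chi$.
\end{proof}

\section{Integrable Potentials Without Absolutely Continuous Spectrum}\label{S:3}

In this section we prove Theorem~\ref{T:main}. Fix an interval $\cK=[k_0,2k_0]$ with $k_0>0$.
For $k\in\cK$ we put $\beta=1/(2k)$, which ranges over an interval $B$ as in
Section~\ref{S:2}. The letter $C$ denotes constants that depend only on $d$ and $k_0$. We first
put Proposition~\ref{P:focus} into the form in which it will be used.

\begin{lemma}\label{L:lens}
For every $\eps_1>0$ there are $\gamma>0$, a real $\chi\in C^\infty(\T)$ supported in an arc of
measure at most $\eps_1$, a nonpositive $U\in C_c^\infty((0,1)\times\T)$ with
$\|U\|_{L^1}\le2\eps_1$, and a smooth function $\phi$ on $B\times\R\times\T$ with the following
properties. We have $\|\phi\|\le1$, $\phi=1$ for $t\le0$, $\phi=\chi$ for $t\ge1$, and
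$\gamma\|\chi''\|\le\eps_1$. Moreover,
$$
\mathcal E=i\phi_t+\beta(\gamma\phi_{yy}-U\phi)\qquad\text{obeys}\qquad
\sup_t\int_B\|\mathcal E\|^2\,d\beta\le C\eps_1^2 .
$$
\end{lemma}

\begin{proof}
Proposition~\ref{P:focus} gives $\chi$ and a smooth compactly supported control $U_1$ of cost at
most $2\eps_1$ with $\int_B\|\cP_{U_1}1-\chi\|^2\,d\beta\le C\eps_1^2$. Its duration, which we
call $\gamma/2$, can be taken so small that $\gamma\|\chi''\|\le\eps_1$. Put
$U(t,y)=\gamma U_1(\gamma t,y)$, and let $\Phi$ solve
$i\Phi_t+\beta(\gamma\Phi_{yy}-U\Phi)=0$ with $\Phi=1$ for $t\le0$. For $\frac12\le t\le1$ we
have $U=0$ and $\int_B\|\Phi-\chi\|^2\,d\beta\le C\eps_1^2$. So
$\phi=\Phi+\sigma(2t-1)(\chi-\Phi)$ has the stated properties.
\end{proof}

For $f\in L^2(\R^d)$ and $\eta>0$, define
$$
\mathcal F(V,f,\eta)=\int_{\cK}
\min\bigl\{1,\ \Im\langle f,(H_V-k^2-i\eta)^{-1}f\rangle\bigr\}\,dk .
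$$

\begin{prop}\label{P:dense}
Let $d\ge2$, $V_0,f\in C_c^\infty(\R^d)$, $V_0\le0$, and $0<\delta<1$. Then there are $V\in X$
and $\eta\in(0,\delta)$ such that $\|V-V_0\|_X\le C\delta$ and $\mathcal F(V,f,\eta)\le C\delta$.
\end{prop}

\begin{proof}
For any $u\in H^2(\R^d)$, the spectral theorem gives
\begin{equation}\label{E:trial}
\begin{aligned}
\Im\langle f,(H_V-k^2-i\eta)^{-1}f\rangle&=\eta\|(H_V-k^2-i\eta)^{-1}f\|_2^2\\
&\le2\eta\|u\|_2^2+2\eta^{-1}\|(H_V-k^2)u-f\|_2^2 .
\end{aligned}
\end{equation}
We will construct $V$ and, for most $k$, a trial function $u$ that makes the right-hand side
small. Write $x=r\omega$ with $|\omega|=1$.

\smallskip
\noindent\emph{Standing waves.} We recall some stationary scattering theory for compactly
supported potentials; see \cite{mel}. For each $Y_-\in C^\infty(S^{d-1})$, the equation
$(H_{V_0}-k^2)u_0=f$ has a solution with
$$
u_0=r^{-\frac{d-1}2}\bigl[e^{-ikr}Y_-+e^{ikr}\bigl(S(k)Y_-+a(k)\bigr)\bigr]
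+O\bigl(r^{-\frac{d+1}2}\bigr).
$$
The gradient of the remainder obeys the same bound, and these bounds are uniform for $k\in\cK$
and $Y_-$ in bounded subsets of $C^\infty$. Here $a(k)\in C^\infty(S^{d-1})$. The operator $S(k)$
is unitary and differs from a constant multiple of the antipodal map by an operator with smooth
kernel. This kernel and $a(k)$ depend continuously on $k$ in the $C^\infty$ topology.

In particular, $S(k)$ has countable spectrum. So the set $\mathcal O$ of those
$(k,\theta)\in\cK\times\T$ for which $e^{2i\theta}-S(k)$ is invertible is open and of full
measure. On it, put $Y=2e^{i\theta}(e^{2i\theta}-S(k))^{-1}a(k)$ and
$Y_-=\frac12e^{-i\theta}Y$. Then
\begin{equation}\label{E:stand}
u_0=r^{-\frac{d-1}2}\,Y(\omega)\cos(kr+\theta)+O\bigl(r^{-\frac{d+1}2}\bigr).
\end{equation}
Choose an open set $\mathcal O'$, relatively compact in $\mathcal O$, whose complement in
$\cK\times\T$ has measure less than $\delta$. On $\mathcal O'$ the functions $Y$ are bounded in
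$C^\infty$. Fix $M\ge1$ with $|Y|\le M$ there, and put $\eps=\delta M^{-2}$.

\smallskip
\noindent\emph{The mirror.} There are $L>0$, a potential $W\in C_c^\infty((0,L))$ with
$-\eps\le W\le0$, and a set $\cK'\subset\cK$ with $|\cK\setminus\cK'|<\delta$, such that for
$k\in\cK'$ the equation $-w''+Ww=k^2w$ has a real solution with
$$
w_k(z)=\cos(kz+\theta_0(k))\quad(z\le0),\qquad
w_k^2+k^{-2}(w_k')^2\le\eps^2\quad(z\ge L),
$$
where $\theta_0$ is measurable. To see this, place a fixed small nonpositive bump in each unit
interval, independently with probability $\frac12$. The Lyapunov exponent of this model is
positive outside a discrete set of energies \cite{dss}. By Fubini's theorem, there is a
realization whose transfer matrices tend to infinity in norm for almost every $k$. Truncate it
at a large integer $L$, and start $w_k$ in the most contracted direction.

\smallskip
\noindent\emph{The potential.} Let $s=(\omega_1^2+\omega_2^2)^{1/2}$ and
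$\vartheta=\arg(x_1+ix_2)$. Choose $s_0\in(0,1)$ and smooth functions
$\zeta,\tilde\zeta:S^{d-1}\to[0,1]$ such that $\zeta=0$ for $s\le s_0$,
$\|1-\zeta\|_{L^2(S^{d-1})}\le\eps$, $\tilde\zeta\zeta=\zeta$, and $\tilde\zeta=0$ near $s=0$.
(When $d=2$, we have $s\equiv1$ and take both functions to be $1$.) Apply Lemma~\ref{L:lens}
with $\eps_1$ so small that
$$
\eps_1\le\eps s_0^2\qquad\text{and}\qquad\eps_1\|W\|_{L^1}\le\eps .
$$
Choose a smooth $\tilde\chi:\T\to[0,1]$ with $\tilde\chi\chi=\chi$ and
$\int\tilde\chi\le2\eps_1$.

The last parameter is a large integer $N$. In what follows, $O(\cdot)$ and $o(\cdot)$ refer to
$N\to\infty$ with all previous choices fixed. Set
$$
R=\frac{N^2}{2\gamma},\qquad y=N\vartheta,\qquad
t=1+\frac1{s^2}\Bigl(1-\frac{2R}r\Bigr),\qquad t_r=\partial_rt=\frac{2R}{r^2s^2}.
$$
Then $t\le0$ for $r\le R$, and $t\ge1$ for $r\ge2R$. Also $\Delta y=0$ and
$|\nabla y|^2=\gamma t_r$. Define
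$$
V=V_0+\tilde\zeta(\omega)\bigl[t_r\,U(t,y)+W(r-2R)\tilde\chi(y)\bigr].
$$
This is a nonpositive function in $C_c^\infty(\R^d)$, and $\|V-V_0\|_\infty\le\eps+O(R^{-1})$.
Since $y$ is uniformly distributed on $\T$ as $\omega$ ranges over the sphere,
$$
\int|V-V_0|\,|x|^{1-d}\,dx\le C\bigl(\|U\|_{L^1}+\eps_1\|W\|_{L^1}\bigr)\le C\eps .
$$

\smallskip
\noindent\emph{The trial function.} Put $\theta=\theta_0(k)-2kR$, and let $\cK_N$ be the set of
$k\in\cK'$ for which $(k,\theta)\in\mathcal O'$. By the Riemann--Lebesgue lemma, the image of
Lebesgue measure on $\cK'$ under $k\mapsto(k,\theta)$ converges weakly to the product measure on
$\cK'\times\T$. Hence $|\cK\setminus\cK_N|\le2\delta$ for large $N$. For $k\in\cK_N$, take $u_0$
and $Y$ from \eqref{E:stand} and let
$$
u_1=r^{-\frac{d-1}2}\,\zeta(\omega)Y(\omega)\times
\begin{cases}\Re\bigl[e^{i(kr+\theta)}\phi(\beta,t,y)\bigr]&r\le2R,\\
w_k(r-2R)\chi(y)&r\ge2R.\end{cases}
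$$
The two formulas agree for $r$ slightly larger than $2R$, so $u_1$ is smooth for $r>0$. With
$h(z)=1-\sigma(2z-1)$, which is $1$ for $z\le\frac12$ and $0$ for $z\ge1$, we set
$$
u=h(r/R)\,u_0+\bigl(1-h(r/R)\bigr)\,h\bigl(r/(6R)\bigr)\,u_1 .
$$
Then $\|u\|_2^2\le CM^2R+O(1)$. The error $e=r^{(d-1)/2}[(H_V-k^2)u-f]$ is supported in
$R/2\le r\le6R$, and we estimate it in three regions.

For $R/2\le r\le R$ we have $V=0$ and $\phi=1$. By \eqref{E:stand},
$$
|e|\le CMR^{-1}|1-\zeta|+O(R^{-2}).
$$

For $R\le r\le2R$ we write the Laplacian in polar coordinates. On the support of $\zeta$ we have
$|\nabla y|=O(R^{-1/2})$, while each derivative of $t$ or of $\zeta Y$ gains a factor $R^{-1}$.
Therefore
\begin{align*}
r^{\frac{d-1}2}e^{-ikr}(H_V-k^2)\bigl[r^{-\frac{d-1}2}e^{ikr}\zeta Y\phi\bigr]
&=\zeta Yt_r\bigl(-2ik\phi_t-\gamma\phi_{yy}+U\phi\bigr)+O(R^{-3/2})\\
&=-2k\,\zeta Yt_r\,\mathcal E+O(R^{-3/2}).
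\end{align*}
The term containing $e^{-ikr}\bar\phi$ is handled by conjugation. So in this region
$$
|e|\le CMs_0^{-2}R^{-1}|\mathcal E(\beta,t,y)|+O(R^{-3/2}).
$$

For $2R\le r\le6R$ we have $Vu_1=W(r-2R)u_1$, and the same computation gives
$$
|e|\le CMR^{-1}\bigl(s_0^{-2}\gamma|w_k|\,|\chi''(y)|+\eps|\chi(y)|\bigr)+O(R^{-3/2}).
$$
The second term comes from the outer cutoff. Here $|w_k|\le1$, except on an interval of length
$L$, where $w_k=O(1)$.

We square these bounds and integrate, first over $\vartheta$ and $k$, on which $t$ does not
depend. By Lemma~\ref{L:lens} and the choice of $\eps_1$,
$$
R\int_{\cK_N}\|(H_V-k^2)u-f\|_2^2\,dk\le CM^2\eps^2+o(1).
$$
Now take $\eta=\eps/R$ in \eqref{E:trial}. We obtain
$\mathcal F(V,f,\eta)\le2\delta+CM^2\eps+o(1)$. Since $M^2\eps=\delta$, the proposition follows
by taking $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}.]
For given $\cK$, $f\in C_c^\infty(\R^d)$, and $n\ge1$, consider the set of $V\in X$ such that
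$\mathcal F(V,f,\eta)<1/n$ for some $\eta\in(0,1/n)$. It is open, by the resolvent identity. It
is dense by Proposition~\ref{P:dense}, because $C_c^\infty\cap X$ is dense in $X$. Intersect
these sets over all $n$, all $k_0\in2^{\Z}$, and a countable set of $f$ that is dense in $L^2$.
By Baire's theorem, the result is a dense $G_\delta$.

If $V$ belongs to it, then Fatou's lemma shows that $\Im\langle f,(H_V-k^2-i0)^{-1}f\rangle=0$
for almost every $k>0$ and each of these $f$. So there is no absolutely continuous spectrum in
$(0,\infty)$. There is none elsewhere, since the negative spectrum is discrete.

Finally, convergence in $X$ implies strong resolvent convergence. By \cite[Theorem~1.1]{swon},
the potentials for which $H_V$ has no eigenvalue in $[1/n,n]$ therefore form a $G_\delta$. This
set is dense, since compactly supported potentials produce no positive eigenvalues.
Intersecting with these sets as well completes the proof.
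\end{proof}

\section{Operators With Finitely Many Bound States}\label{S:4}

Theorems~\ref{T:one} and \ref{T:two} will both be deduced from the following result. In this
section $\|\cdot\|$ is the norm in $L^2(\R^d)$, $\omega=x/|x|$, and
$\langle z\rangle=(1+|z|^2)^{1/2}$.

\begin{prop}\label{P:wave}
Let $A$ be a bounded real vector field such that $V=\dv A+|A|^2$ is bounded and
$$
\nu(s)^2:=\int_{|x|>s}|A(x)|^2|x|^{1-d}\,dx<\infty .
$$
Then $H=H_V$ is nonnegative, and $e^{it\sqrt H}e^{-it\sqrt{H_0}}$ has a strong limit $\Omega$ as
$t\to+\infty$. If $\nu(s)=O(s^{-1/2})$, then $e^{itH}e^{-itH_0}$ also converges strongly to
$\Omega$.
\end{prop}

\begin{proof}
We have $H=D^*D$ with $D=\nabla-A$. Put $K=\sqrt H$ and $K_0=\sqrt{H_0}$, and let $D=ZK$ be the
polar decomposition. We compare the two evolutions by means of the contraction
$$
J=\tfrac12Z^*\bigl(Z+\nabla K_0^{-1}\bigr).
$$
Let $\mathcal D$ be the set of $f$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. Fix
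$f\in\mathcal D$; constants may depend on it. For $v=K_0^{-1}e^{-itK_0}f$, $t\ge1$, and every
$N$,
\begin{equation}\label{E:free}
|v_t|+t\,|\nabla v+\omega v_t|\le C_N\,t^{-\frac{d-1}2}\langle|x|-t\rangle^{-N}.
\end{equation}
The bound on $v_t$ is the usual stationary phase estimate. The other bound follows from it,
because the components of $t\nabla v+xv_t$ are free waves of the same kind.

\smallskip
\noindent\emph{The flux bound.} Let $g$ have compact spectral support in $(0,\infty)$ with
respect to $K$, and put $u=K^{-1}e^{-itK}g$. Then $u_{tt}=\dv Du+A\cdot Du$. So the energy
density $e=|u_t|^2+|Du|^2$ obeys $e_t=2\dv\Re(\bar u_tDu)$ and $\int e\,dx=2\|g\|^2$. It follows
that
$$
\frac d{dt}\int\arctan(t-|x|)\,e\,dx
=\int\frac{|Du+\omega u_t|^2}{\langle|x|-t\rangle^2}\,dx ,
$$
and hence
\begin{equation}\label{E:flux}
\iint\frac{|Du+\omega u_t|^2}{\langle|x|-t\rangle^2}\,dx\,dt\le2\pi\|g\|^2 .
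\end{equation}
Now consider
$$
b(t)=\langle g,e^{itK}Je^{-itK_0}f\rangle
=\tfrac12\int\bigl(\bar u_tv_t+\overline{Du}\cdot\nabla v\bigr)\,dx .
$$
Using the two wave equations and integrating by parts, we find
$$
2b'(t)=\int A\cdot\Bigl[\overline{(Du+\omega u_t)}\,v_t-\bar u_t\,(\nabla v+\omega v_t)\Bigr]dx .
$$
Apply the Cauchy--Schwarz inequality in space-time together with \eqref{E:free}. For the first
term we use \eqref{E:flux}, and for the second $\int_1^\infty t^{-2}\|u_t\|^2\,dt=\|g\|^2$. For
$s\ge1$ and large $N$, this yields
\begin{align*}
\int_s^\infty|b'(t)|\,dt
&\le C\|g\|\Bigl(\int_s^\infty\!\!\int|A|^2\,t^{1-d}\langle|x|-t\rangle^{2-2N}\,dx\,dt\Bigr)^{1/2}\\
&\le C\|g\|\bigl(\nu(s/2)+s^{-1}\bigr).
\end{align*}
The vectors $g$ under consideration are dense in $(\ker K)^\perp$, which contains the range of
$J$. Therefore $e^{itK}Je^{-itK_0}$ has a strong limit $\Omega$. It intertwines $K_0$ and $K$,
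and
\begin{equation}\label{E:rate}
\|(\Omega-J)e^{-isK_0}f\|\le C\bigl(\nu(s/2)+s^{-1}\bigr)\qquad(s\ge1).
\end{equation}

\smallskip
\noindent\emph{Removal of $J$.} Let $f(t)$ denote either $e^{-itK_0}f$ or $e^{-itH_0}f$, for any
$f\in\mathcal D$. In both cases $f(t)$ is bounded by $C\langle x\rangle^{-(d-1)/2}$ and tends to
zero pointwise. So $\|Af(t)\|\to0$ by dominated convergence. The identity
$Vh=\dv(Ah)-A\cdot\nabla h+|A|^2h$ then shows that $Vf(t)\to0$ in the Sobolev space $H^{-1}$. As
$(H_0+1)^{-1}$ preserves $\mathcal D$, the resolvent identity and the Stone--Weierstrass theorem
give
\begin{equation}\label{E:func}
\bigl(\varphi(K)-\varphi(K_0)\bigr)f(t)\to0\qquad\text{for all }\varphi\in C_0([0,\infty)).
\end{equation}
Take $\varphi\in C_c((0,\infty))$ with $\varphi(K_0)f=f$, and put $h=K_0^{-1}f(t)$. Then
$(1-\varphi(K))h\to0$. Since $Hh$ is bounded, $K(1-\varphi(K))h\to0$ as well, and so
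$Kh-f(t)\to0$ by \eqref{E:func}. Consequently $\nabla h=ZKh+Ah=Zf(t)+o(1)$ and
$Jf(t)=Z^*Zf(t)+o(1)$. Because $f(t)=\varphi(K)f(t)+o(1)$ and $Z^*Z\varphi(K)=\varphi(K)$, we
conclude that
\begin{equation}\label{E:J}
(J-1)f(t)\to0 .
\end{equation}
This proves the first assertion.

\smallskip
\noindent\emph{The Schr\"odinger group.} Suppose that $\nu(s)=O(s^{-1/2})$. By intertwining, we
must show that $(\Omega-1)e^{-itH_0}f\to0$. For small $\delta$, write $f=\sum_j\varphi_j(K_0)f$,
using $O(\delta^{-1})$ smooth functions $0\le\varphi_j\le1$ supported in intervals of length
$\delta$. We may assume that the concentric intervals $I_j$ of length $2\delta$ have bounded
overlap and lie in a fixed compact subset of $(0,\infty)$. By Fourier inversion,
$$
e^{-itH_0}\varphi_j(K_0)f=\int\kappa_{j,t}(s)\,e^{-isK_0}f\,ds,\qquad
\kappa_{j,t}(s)=\frac1{2\pi}\int e^{i(sk-tk^2)}\varphi_j(k)\,dk .
$$
By nonstationary phase, the integral of $|\kappa_{j,t}|$ over $s\notin2tI_j$ tends to zero as
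$t\to\infty$. On $2tI_j$ we use \eqref{E:rate} and $\|\kappa_{j,t}\|_{L^2}\le\delta^{1/2}$.
Together with \eqref{E:J}, this shows that $e_j(t)=(\Omega-1)e^{-itH_0}\varphi_j(K_0)f$ obeys
$$
\|e_j(t)\|\le C\,\delta^{1/2}(t\delta)^{1/2}\,t^{-1/2}+o(1)=C\delta+o(1).
$$
By intertwining and \eqref{E:func}, $e_j(t)$ is within $o(1)$ of the spectral subspace of $K$
associated with $I_j$. Therefore
$$
\limsup_{t\to\infty}\Bigl\|\sum_je_j(t)\Bigr\|^2
\le C\sum_j\limsup_{t\to\infty}\|e_j(t)\|^2\le C\delta .
$$
As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:one} and \ref{T:two}.]
Since $H_V$ has finitely many bound states, its quadratic form is nonnegative on functions
supported outside some ball. Otherwise there would be infinitely many trial functions of negative
energy with disjoint supports. By the Allegretto--Piepenbrink theorem \cite{ag}, the equation
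$\Delta\psi=V\psi$ has a positive solution outside that ball. Using a smooth cutoff, modify
$\psi$ on a larger ball so that it is positive on $\R^d$ and equal to $1$ near the original ball.
Then $V_1=\Delta\psi/\psi$ is bounded and agrees with $V$ outside a compact set. The field
$A=\nabla\psi/\psi$ is bounded, by Harnack's inequality and the interior gradient estimate, and
$V_1=\dv A+|A|^2$.

For real $\chi\in C_c^\infty$, integration by parts gives
$\int|A|^2\chi^2=\int V_1\chi^2+2\int\chi A\cdot\nabla\chi$. Hence
$$
\int|A|^2\chi^2\le2\int V_1\chi^2+4\int|\nabla\chi|^2 .
$$
Let $\chi$ be a standard cutoff that equals $1$ for $R\le|x|\le2R$ and is supported in
$R/2\le|x|\le4R$. For large $R$ we get
$$
\int_{R\le|x|\le2R}|A|^2|x|^{1-d}\,dx\le2R^{1-d}\int V\chi^2+CR^{-1}.
$$
If the positive part of $V$ obeys \eqref{E:L1}, then summing over dyadic $R$ shows that $\nu$ is
finite. If instead $H_{-V}$ has finitely many bound states, then
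$\int V\chi^2\le\int|\nabla\chi|^2\le CR^{d-2}$ for large $R$, and so $\nu(s)^2=O(s^{-1})$.

By the Kato--Birman theory \cite[Section~XI.3]{rs}, the wave operators for the pair
$(H_V,H_{V_1})$ exist and are complete, because $V-V_1$ is bounded and compactly supported.
Composing one of them with the isometry $\Omega$ of Proposition~\ref{P:wave} gives an isometry
that intertwines $H_0$ and $H_V$. This proves Theorem~\ref{T:one}. Under the hypothesis of
Theorem~\ref{T:two}, the second part of the proposition and the chain rule show that
$e^{itH_V}e^{-itH_0}$ converges strongly as $t\to+\infty$. Complex conjugation gives the limit as
$t\to-\infty$.
\end{proof}

\end{document}
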